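\documentclass{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title{Stability of moving phase boundaries and undercompressive shocks\\ in the viscosity--capillarity model}
\author{Claude}
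\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the one-dimensional $p$-system with viscosity $\ep$, capillarity $\delta$ and a cubic stress. Its undercompressive travelling waves are phase boundaries when the stress is not monotone, and nonclassical shocks when it is monotone. To our knowledge, their stability had been proved only near the stationary phase boundary.

We show that if $\ep^2\leq 4\delta$, every moving undercompressive wave is orbitally stable in the energy space $H^1\times L^2$, and that small perturbations tend to zero uniformly, up to a shift. There is no restriction on the speed or the amplitude of the wave, no spectral hypothesis, and no localization assumption on the perturbation. For a monotone cubic stress, the result covers all undercompressive waves, for all $\ep,\delta>0$. The proof uses two unknowns that vanish on every translate of the wave, and an explicit matrix weight for which their dissipation is a sum of squares.
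\end{abstract}

\section{Introduction}

We study the stability of travelling waves of the system
\begin{equation}\label{eq:VC}
\begin{cases}
\p_t v-\p_x u=0,\\
\p_t u-\p_x\sigma(v)=\ep\,\p_x^2u-\delta\,\p_x^3 v,
\end{cases}
\qquad t>0,\ x\in\R,
\end{equation}
where $\ep>0$ is the viscosity, $\delta>0$ is the capillarity, and
\begin{equation}\label{eq:sigma}
\sigma(v)=v^3-\alpha v,\qquad \alpha\in\R .
\end{equation}
The equations are written in Lagrangian coordinates. The unknown $u$ is the velocity and $v$ is the strain of an elastic bar. For a fluid, $v$ measures the specific volume and $-\sigma$ is the pressure. Any cubic stress with positive leading coefficient reduces to \eqref{eq:sigma} by an affine change of unknowns, which leaves $\ep$ and $\delta$ unchanged.

\bigskip
System \eqref{eq:VC} appears in two contexts. If $\alpha>0$, the stress derives from a double-well energy, and \eqref{eq:VC} is the viscosity--capillarity model of dynamic phase transitions of Slemrod \cite{Sl} and Truskinovsky \cite{Tr}; see also \cite{AK}. If $\alpha\leq0$, the stress is increasing and has an inflection point. The system is then a standard model for nonclassical shocks in nonlinear elasticity \cite{SS,LF}.

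In both cases, the waves of interest are solutions $(\bv,\bu)(x-st)$ joining two states $(v_\pm,u_\pm)$ such that
\begin{equation}\label{eq:UC}
v_-\neq v_+,\qquad s^2<\sigma'(v_-),\qquad s^2<\sigma'(v_+).
\end{equation}
They are subsonic on both sides, so they violate the Lax condition, and they are called \emph{undercompressive}. They were classified by Shearer and Yang \cite{SY} and by Schulze and Shearer \cite{SS}. These waves determine the kinetic relation which selects the admissible discontinuities of the inviscid system, so it matters whether they are themselves stable.

\bigskip
For Lax waves of Korteweg-type systems, stability can be studied by energy methods which exploit compressivity; see for instance \cite{Hu,EKK}. This property is missing here. The first stability proof for an undercompressive shock is due to Liu and Zumbrun \cite{LZ}, for the complex Burgers equation. Howard and Zumbrun \cite{HZ} then showed, for strictly parabolic systems, that an Evans function condition implies nonlinear stability under small perturbations decaying like $|x|^{-3/2}$; see \cite{RZ} for hyperbolic--parabolic systems. The difficulty is to verify this condition. For \eqref{eq:VC}, Zumbrun \cite{Zu} did so for phase boundaries near equilibrium, that is, close to the stationary one, in a range of parameters where the system can be rewritten as a parabolic one. Barker, Lewicka and Zumbrun \cite[Appendix B]{BLZ} list the stability of nonstationary phase boundaries as an open problem, even in one dimension.

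Two related models are better understood. When $\ep=0$, the system is Hamiltonian, and phase boundaries can be studied variationally \cite{BDDJ}. This approach does not extend to $\ep s\neq0$, because the wave then dissipates energy at a constant rate and the linearized profile equation is not self-adjoint. For the scalar modified KdV--Burgers equation, Dodd \cite{Do} proved the spectral stability of certain undercompressive waves when the viscosity is small. The recent paper \cite{CLSW} treats the existence and the singular limits of phase boundaries for the van der Waals law, but not their stability.

\medskip
We prove that all moving undercompressive waves of \eqref{eq:VC}--\eqref{eq:sigma} are nonlinearly stable when $\ep^2\leq4\delta$. For $\alpha\leq0$, undercompressive waves exist only if $\ep^2<3\delta/2$, so the problem is completely solved in that case. For $\alpha>0$, the result covers every nonzero speed at which a phase boundary exists, under the stated condition on $\ep^2/\delta$. The case $\alpha>0$, $\ep^2>4\delta$ is not treated here, nor are non-cubic stress laws.

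Several ingredients of the proof come from earlier work. One of our unknowns is a Miura transform \cite{Mi}, a tool applied to the kink of the modified KdV equation in \cite{MV,BK}. Its linearization annihilates the translation mode. Unknowns with this property were used by Martel \cite{Ma} for solitons, and by Dalibard and Perrin \cite{DP}, together with weighted coercivity estimates, for a viscous front with a free boundary. Weights that vary monotonically across a shock layer go back to Goodman \cite{Go}, and we remove cubic terms by a normal form correction in the manner of \cite{Sh}. The main new ingredient is the matrix weight of Lemma~\ref{lem:coerc}.

\section{Main results and strategy}\label{sec:results}

By a travelling wave we mean a smooth solution $(\bv,\bu)(x-st)$ of \eqref{eq:VC} which has limits $(v_\pm,u_\pm)$ at $\pm\infty$ and whose derivatives tend to zero. We begin with the description of the undercompressive ones. A short proof is given in Appendix~\ref{app:TW}.

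\begin{lem}[\cite{SY,SS}]\label{lem:TW}
There exists a travelling wave of speed $s$ satisfying \eqref{eq:UC} if and only if
\begin{equation}\label{eq:exist}
\alpha+s^2\Big(1-\frac{2\ep^2}{3\delta}\Big)>0 .
\end{equation}
Up to a translation, these waves are
\[
\bv(x)=a\Big(\tanh(\kappa x)-\frac b3\Big),\qquad \bu=K-s\bv,\qquad K\in\R,
\]
where $a$ has either sign and
\begin{equation}\label{eq:param}
a^2=\alpha+s^2-\frac{\ep^2s^2}{6\delta},\qquad \kappa=\frac{|a|}{\sqrt{2\delta}},\qquad b=\frac{\ep s}{2\delta\kappa}\in(-1,1).
\end{equation}
\end{lem}

Our assumptions are the following.
\begin{enumerate}[(H1)]
\item \emph{Wave:} $(\bv,\bu)(x-st)$ is a travelling wave satisfying \eqref{eq:UC}, and $s\neq0$.
\item \emph{Viscosity and capillarity:} $\ep^2\leq4\delta$.
\item \emph{Initial data:} $(v^0-\bv,u^0-\bu)\in H^1(\R)\times L^2(\R)$.
\end{enumerate}

\begin{thm}\label{thm:main}
Assume (H1)--(H3). There exist $\rho_0,C>0$, depending only on $\alpha,\ep,\delta,s$, with the following property. If
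\[
\rho:=\|v^0-\bv\|_{H^1}+\|u^0-\bu\|_{L^2}\leq\rho_0,
\]
then \eqref{eq:VC} has a unique global solution with initial data $(v^0,u^0)$ such that
\[
(v,u)-(\bv,\bu)(\cdot-st)\in C([0,\infty);H^1\times L^2),
\]
and it is smooth for $t>0$. There is a shift $X\in C([0,\infty))\cap C^1((0,\infty))$, with $|X(0)|\leq C\rho$, such that
\[
(\tilde v,\tilde u)(t,x):=(v,u)(t,x+st+X(t))-(\bv,\bu)(x)
\]
satisfies
\begin{equation}\label{eq:main-bound}
\sup_{t\geq0}\big(\|\tilde v\|_{H^1}^2+\|\tilde u\|_{L^2}^2\big)
+\int_0^\infty\big(\|\p_x\tilde v\|_{H^1}^2+\|\p_x\tilde u\|_{L^2}^2+|X'|^2\big)\,dt\leq C\rho^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:main-limit}
\|\tilde v(t)\|_{W^{1,\infty}}+\|\tilde u(t)\|_{L^\infty}+|X'(t)|\longrightarrow0\qquad\text{as }t\to+\infty .
\end{equation}
\end{thm}

If $\alpha\leq0$, then \eqref{eq:exist} forces $s\neq0$ and $\ep^2<3\delta/2$. This gives our second result.

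\begin{cor}\label{cor:monotone}
Let $\alpha\leq0$, and let $\ep,\delta>0$ be arbitrary. Every undercompressive travelling wave of \eqref{eq:VC} is stable in the sense of Theorem~\ref{thm:main}.
\end{cor}

We now describe the strategy. Take the wave in the form given by Lemma~\ref{lem:TW}, and set
\[
J:=u+sv-K,\qquad F(v):=\sigma(v)-\sigma(v_-)-s^2(v-v_-).
\]
Then \eqref{eq:VC} is equivalent to
\[
(\p_t+s\p_x)v=\p_xJ,\qquad
(\p_t+s\p_x)J=\p_x\big(2sJ+\ep\p_xJ+F(v)-\ep s\p_xv-\delta\p_x^2v\big).
\]
We write $v=a(y-b/3)$ and $J=a\delta\kappa\,j/\ep$, and we use $(\delta\kappa^2t/\ep,\ \kappa(x-st))$ as independent variables, still denoted by $(t,x)$. By \eqref{eq:param}, $F(v)=a\delta\kappa^2\Phi(y)$ with $\Phi(y):=2(y^2-1)(y-b)$. We obtain
\begin{equation}\label{eq:yj}
\begin{cases}
\p_ty=\p_xj,\\
\gamma\,\p_tj=\p_x\big(4b\gamma j+\p_xj+\Phi(y)-2b\p_xy-\p_x^2y\big),
\end{cases}
\end{equation}
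where, by (H1) and (H2),
\begin{equation}\label{eq:range}
\gamma:=\frac{\delta}{\ep^2}\geq\frac14,\qquad 0<|b|<1 .
\end{equation}
The wave becomes the steady state $(y,j)=(\theta,0)$, with
\[
\theta:=\tanh x,\qquad \phi:=\theta'=1-\theta^2,\qquad \phi'=-2\theta\phi .
\]
The perturbations in the two sets of variables are related by
\begin{equation}\label{eq:back}
v-\bv=a(y-\theta),\qquad u-\bu=\frac{a\delta\kappa}{\ep}\,j-sa(y-\theta).
\end{equation}

We introduce the unknown
\begin{equation}\label{eq:z}
z:=\p_xy+y^2-1 .
\end{equation}
Both $j$ and $z$ vanish on every translate of the wave. Since
\[
\Phi(y)-2b\p_xy-\p_x^2y=-\p_xz+2(y-b)z,
\]
they satisfy
\begin{equation}\label{eq:jz}
\begin{cases}
\gamma\,\p_tj=\p_x\big(4b\gamma j+\p_xj-\p_xz+2(y-b)z\big),\\
\p_tz=\p_x^2j+2y\,\p_xj .
\end{cases}
\end{equation}
The proof then has three steps.
\begin{enumerate}
\item We replace $y$ by $\theta$ in \eqref{eq:jz}, and find a weighted $L^2$ energy of $(j,z)$ which decreases along this linear system. Its dissipation controls $\p_x(j,z)$ in $L^2$, and $(j,z)$ near the wave.
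\item We recover $y$ from $z$, up to a translation, both at the level of the energy and at the level of the dissipation.
\item The nonlinear terms of \eqref{eq:jz} produce cubic terms which the dissipation does not control far from the wave. We cancel them by adding two cubic terms to the energy.
\end{enumerate}

\begin{rmk}[Range of speeds]
Let $\alpha>0$. If $\ep^2\leq3\delta/2$, phase boundaries exist at every speed, and their amplitude tends to infinity with $|s|$. If $\ep^2>3\delta/2$, they exist in a bounded interval of speeds, at the ends of which one of the two states becomes sonic. Under (H2), Theorem~\ref{thm:main} applies to all the moving ones. We do not claim that $\rho_0$ is uniform in $s$.
\end{rmk}

\begin{rmk}[About the shift]
Estimate \eqref{eq:main-bound} implies $X(t)=o(\sqrt t)$. The perturbation need not have finite mass, and we do not claim that $X(t)$ converges.
\end{rmk}

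Section~\ref{sec:WP} contains the local theory for \eqref{eq:yj} and the choice of the shift. The three steps above are carried out in Section~\ref{sec:energy}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}. The two appendices contain elementary lemmas.

\subsubsection*{Notation.}
Integrals without limits are over $\R$, and $\|\cdot\|$ is the norm of $L^2(\R)$. In Sections~\ref{sec:WP}--\ref{sec:global} we assume \eqref{eq:range}, and $C,c$ denote positive constants depending only on $b$ and $\gamma$.

\section{Well-posedness of system \texorpdfstring{\eqref{eq:yj}}{for (y,j)}}\label{sec:WP}

\subsection{Local existence and smoothing}

\begin{lem}\label{lem:local}
Let $(y^0-\theta,j^0)\in H^1\times L^2$. System \eqref{eq:yj} has a unique maximal solution with
\[
(y-\theta,j)\in C([0,T^*);H^1\times L^2).
\]
If $T^*<\infty$, its norm in $H^1\times L^2$ is unbounded on $[0,T^*)$. For every $k$, the function $(y-\theta,j)$ is smooth from $(0,T^*)$ to $H^k\times H^k$. If its norm in $H^1\times L^2$ is at most $R$ on $[t-1,t]$, then its norm in $H^k\times H^k$ at time $t$ is bounded in terms of $k,R,b,\gamma$ only.
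\end{lem}

\begin{proof}
Let $w:=y-\theta$ and $W:=(w+\p_xw,\,j)$. For every real $k\geq0$, the operator $1+\p_x$ is an isomorphism from $H^{k+1}$ to $H^k$. Since $\Phi(\theta)=2b\theta'+\theta''$, system \eqref{eq:yj} reads
\[
\p_tW=B\,\p_x^2W+\p_x\cN(W),\qquad
B:=\begin{pmatrix}0&1\\-1/\gamma&1/\gamma\end{pmatrix},
\]
with
\[
\cN(W):=\Big(j,\ 4bj+\frac1\gamma\big[(1-2b)\p_xw+\Phi(\theta+w)-\Phi(\theta)\big]\Big).
\]
As $H^{k+1}$ is an algebra, $\cN$ maps $H^k$ to itself and is Lipschitz on bounded sets. The matrix $B$ has positive trace and determinant, so $|e^{-t\xi^2B}|\leq Ce^{-ct\xi^2}$. Hence, for $0<t\leq1$,
\[
\|\p_xe^{tB\p_x^2}\|_{H^k\to H^k}\leq Ct^{-1/2},\qquad
\|\p_xe^{tB\p_x^2}\|_{H^k\to H^{k+1/2}}\leq Ct^{-3/4}.
\]
By the first bound, Duhamel's formula defines a contraction in $C([0,T];L^2)$, for a time $T$ depending only on a bound for $\|W(0)\|$. This gives existence, uniqueness and the continuation criterion. By the second bound, a bound in $H^k$ on a time interval yields a bound in $H^{k+1/2}$ away from its left endpoint. Iterating gives the spatial regularity and the last assertion. Time regularity follows from the equation.
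\end{proof}

By translation invariance, the last assertion also holds with $\theta$ replaced by any fixed translate of $\theta$.

\subsection{Choice of the shift}\label{ssec:shift}

Consider the smooth map
\[
(y,X)\in(\theta+H^1)\times\R\longmapsto\int\big(y(x)-\theta(x-X)\big)\phi(x-X)\,dx .
\]
It vanishes at $(\theta(\cdot-x_0),x_0)$, where its derivative in $X$ equals $\int\phi^2>0$. By the implicit function theorem, for $y$ in an $H^1$ ball centred at $\theta(\cdot-x_0)$, of radius independent of $x_0$, it has a locally unique zero $X(y)$. This zero depends smoothly on $y$, and $|X(y)-x_0|\leq C\|y-\theta(\cdot-x_0)\|_{H^1}$.

Let $\rho_1>0$ be a small constant. It will be decreased finitely many times, and the constants $C,c$ do not depend on it. Assume that $\|y^0-\theta\|_{H^1}+\|j^0\|$ is much smaller than $\rho_1$. Let $T_1\in(0,T^*]$ be the largest time such that, on $[0,T_1)$, there is a continuous function $X$ starting from $X(y^0)$ for which
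\[
\eta(t,x):=y(t,x+X(t))-\theta(x)
\]
satisfies
\begin{equation}\label{eq:apriori}
\int\eta\,\phi=0,\qquad \|\eta\|_{H^1}+\|j\|\leq\rho_1 .
\end{equation}
The function $X$ is smooth on $(0,T_1)$.

From now on, $j$ and $z$ are also evaluated at $x+X(t)$, and we set $U:=(j,z)$. Definition \eqref{eq:z} becomes
\begin{equation}\label{eq:z-eta}
z=A\eta+\eta^2,\qquad A:=\p_x+2\theta,\qquad A\phi=0 .
\end{equation}
By \eqref{eq:yj} and \eqref{eq:jz},
\begin{align}
\p_t\eta&=\p_xj+X'(\phi+\p_x\eta),\label{eq:eta}\\
\p_tU&=\cL U+X'\p_xU+\Big(\frac2\gamma\p_x(\eta z),\ 2\eta\,\p_xj\Big),\label{eq:U}
\end{align}
where
\[
\cL U:=\Big(\frac1\gamma\p_x\big(4b\gamma j+\p_xj-\p_xz+2(\theta-b)z\big),\ \ \p_x^2j+2\theta\,\p_xj\Big).
\]
Differentiating the orthogonality condition gives $X'\big(\int\phi^2-\int\eta\phi'\big)=-\int\phi\,\p_xj$. For $\rho_1$ small, it follows that
\begin{equation}\label{eq:Xdot}
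|X'|\leq C\|\p_xj\| .
\end{equation}

\section{Energy estimates on \texorpdfstring{$j$}{j} and \texorpdfstring{$z$}{z}}\label{sec:energy}

We measure the solution with
\[
N:=\|U\|,\qquad \cD:=\|\p_xU\|^2+\int\phi\,|U|^2 .
\]
The goal of this section is the following estimate.

\begin{prop}\label{prop:energy}
If $\rho_1$ is small enough, there is a function $\cE$, continuous on $[0,T_1)$ and differentiable on $(0,T_1)$, such that
\[
cN^2\leq\cE\leq CN^2,\qquad \frac{d\cE}{dt}+c\,\cD\leq0 .
\]
\end{prop}

\subsection{Coercivity of the linearized operator}

Define
\begin{equation}\label{eq:weights}
P:=1+\Big(\gamma+\frac14\Big)b^2-\frac54b\theta,\qquad
Q:=1+\gamma b^2-\frac14b\theta,\qquad
r:=\frac{b^2}2,\qquad
\Sigma:=\begin{pmatrix}P/\gamma&r\\ r&Q\end{pmatrix}.
\end{equation}
For $\theta\in[-1,1]$ we have $P\geq\gamma b^2+(1-|b|)(1-|b|/4)\geq\gamma b^2$ and $Q\geq3/4$. Therefore
\[
\det\Sigma\geq\frac34b^2-\frac14b^4\geq\frac{b^2}2,
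\]
and $\Sigma$ is uniformly positive definite. The quadratic part of our energy is
\[
E:=\frac12\int U\cdot\Sigma^{-1}U,\qquad cN^2\leq E\leq CN^2 .
\]

\begin{lem}\label{lem:coerc}
For every $U=(j,z)\in H^2(\R;\R^2)$,
\[
\cB(U):=-\int\cL U\cdot\Sigma^{-1}U\ \geq\ c\Big(\|\p_xU\|^2+\int\phi\,|U|^2\Big).
\]
\end{lem}

\begin{proof}
In this proof, primes denote derivatives in $x$. Define $f$ and $g$ by $\Sigma^{-1}U=(\gamma f,g)$, that is,
\begin{equation}\label{eq:fg}
j=Pf+rg,\qquad z=\gamma rf+Qg .
\end{equation}
Then
\[
j'=Pf'+rg'-\tfrac54b\phi f,\qquad z'=\gamma rf'+Qg'-\tfrac14b\phi g .
\]
An integration by parts gives
\[
\cB(U)=\int\big(4b\gamma j+j'-z'+2(\theta-b)z\big)f'+\int j'\,(g'-2\theta g).
\]
Substituting the expressions above, we find
\begin{equation}\label{eq:expand}
\begin{aligned}
\cB(U)={}&\int\Big[(P-\gamma r)(f')^2+r(g')^2+(P-Q+r)f'g'-\tfrac54b\phi ff'\Big]\\
&+\int\big[4b\gamma P+2\gamma r(\theta-b)\big]ff'-2r\int\theta gg'-\tfrac54b\int\phi f\,(g'-2\theta g)\\
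&+\int\big[4b\gamma r+\tfrac14b\phi-2bQ+2\theta(Q-P)\big]f'g .
\end{aligned}
\end{equation}

We integrate by parts in the three terms of the second line. Since $P'=-\frac54b\phi$ and $\phi(g'-2\theta g)=(\phi g)'$, they are respectively equal to
\[
2\gamma b^2\int\phi f^2,\qquad \frac{b^2}2\int\phi g^2,\qquad \frac54b\int\phi f'g .
\]
Next, $Q-P=b\theta-b^2/4$, so that
\[
4b\gamma r-2bQ+2\theta(Q-P)=-2b+2b\theta^2=-2b\phi .
\]
The total coefficient of $f'g$ is therefore $\big(\frac14+\frac54-2\big)b\phi=-\frac12b\phi$. Also $P-Q+r=b\big(\frac34b-\theta\big)$. Thus
\begin{align*}
\cB(U)={}&\int\Big[(P-\gamma r)(f')^2+\frac{b^2}2(g')^2+b\Big(\frac34b-\theta\Big)f'g'\Big]\\
&+\int\phi\Big[2\gamma b^2f^2-\frac54b\,ff'+\frac{b^2}2g^2-\frac b2f'g\Big].
\end{align*}

Completing the squares in $g'$, $f$ and $g$, we obtain the identity
\begin{equation}\label{eq:squares}
\begin{aligned}
\cB(U)={}&\int m\,(f')^2+\frac12\int\Big(bg'+\Big(\frac34b-\theta\Big)f'\Big)^2\\
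&+2\gamma\int\phi\Big(bf-\frac{5}{16\gamma}f'\Big)^2+\frac12\int\phi\Big(bg-\frac12f'\Big)^2,
\end{aligned}
\end{equation}
where
\begin{align*}
m&:=P-\gamma r-\frac12\Big(\frac34b-\theta\Big)^2-\Big(\frac18+\frac{25}{128\gamma}\Big)\phi\\
&\phantom{:}=1+\Big(\frac\gamma2-\frac1{32}\Big)b^2-\frac12b\theta-\frac12\theta^2-\Big(\frac18+\frac{25}{128\gamma}\Big)(1-\theta^2).
\end{align*}
This expression is nondecreasing in $\gamma$. Using $\gamma\geq1/4$ and then $|b|<1$, we get
\[
32\,m\geq3+3b^2-16b\theta+13\theta^2
=13\Big(\theta-\frac{8b}{13}\Big)^2+3-\frac{25}{13}b^2\geq\frac{14}{13}.
\]

Hence the first term of \eqref{eq:squares} controls $\|f'\|^2$. Since $b\neq0$, the other three then control $\|g'\|^2$, $\int\phi f^2$ and $\int\phi g^2$. The lemma follows from \eqref{eq:fg} and the formulas for $j'$ and $z'$.
\end{proof}

\begin{rmk}[Choice of the weight]
It is $\Sigma$, and not the weight $\Sigma^{-1}$, which is affine in $\theta$. This is why the $fg$ term disappears after integration by parts. The coefficients in \eqref{eq:weights} are chosen so that the coefficient of $f'g$ vanishes at $\pm\infty$, which means that $\Sigma^{-1}$ symmetrizes the inviscid system at both end states. Assumption (H2) is used only to bound $m$ from below.
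\end{rmk}

\begin{rmk}[Spectral stability]
Let $(\eta,j)\in H^3\times H^2$ be an eigenfunction of the linearization of \eqref{eq:yj} at $(\theta,0)$, with eigenvalue $\lambda$ and $\operatorname{Re}\lambda\geq0$. Then $U=(j,A\eta)$ solves $\lambda U=\cL U$. Lemma~\ref{lem:coerc}, applied to the real and imaginary parts of $U$, gives $U=0$. So $\eta$ is a multiple of $\phi$, and $\lambda=0$.
\end{rmk}

\subsection{Estimates on \texorpdfstring{$\eta$}{eta}}

\begin{lem}\label{lem:eta}
If $\rho_1$ is small enough, then on $(0,T_1)$,
\[
c\|z\|\leq\|\eta\|_{H^1}\leq C\|z\|,\qquad
\|\p_x\eta\|_{H^1}^2+\int\phi\,\eta^2\leq C\Big(\|\p_xz\|^2+\int\phi\,z^2\Big).
\]
The first estimate also holds at $t=0$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:A} from Appendix~\ref{app:A}, and we absorb terms by means of $\|\eta\|_{L^\infty}\leq\rho_1$. Since $A\eta=z-\eta^2$ and $\int\eta\phi=0$, inequality \eqref{eq:A2} gives
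\[
\int\phi\,\eta^2\leq C\int\phi\,z^2+C\rho_1^2\int\phi\,\eta^2 .
\]
Together with $\p_x\eta=z-2\theta\eta-\eta^2$, this yields
\begin{equation}\label{eq:loc-eta}
\int\phi\,\big(\eta^2+(\p_x\eta)^2\big)\leq C\int\phi\,z^2 .
\end{equation}
We now apply \eqref{eq:A1} to $\eta$ and to $\p_x\eta$. As $A\p_x\eta=\p_xz-2\phi\eta-2\eta\p_x\eta$, we get
\begin{align*}
\|\eta\|_{H^1}^2&\leq2\|z\|^2+2\rho_1^2\|\eta\|^2+6\int\phi\,\eta^2,\\
\|\p_x\eta\|_{H^1}^2&\leq C\|\p_xz\|^2+C\rho_1^2\|\p_x\eta\|^2+C\int\phi\,\big(\eta^2+(\p_x\eta)^2\big).
\end{align*}
The two upper bounds follow from \eqref{eq:loc-eta}. The bound $\|z\|\leq C\|\eta\|_{H^1}$ is immediate from \eqref{eq:z-eta}.
\end{proof}

In particular $N\leq C\rho_1$, and we may assume $N\leq1$. We record some consequences of Lemma~\ref{lem:eta}, of \eqref{eq:Xdot} and of the inequality $\|h\|_{L^\infty}^2\leq\|h\|\,\|\p_xh\|$. Since $|(\sqrt\phi)'|\leq\sqrt\phi$, each $h\in\{\eta,j,z\}$ satisfies
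\begin{equation}\label{eq:h}
\|h\|\leq CN,\qquad
\|\p_xh\|+\|\sqrt\phi\,h\|+\|\sqrt\phi\,h\|_{L^\infty}\leq C\cD^{1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:sup}
\|\eta\|_{L^\infty}\leq CN,\qquad
\|\eta\|_{L^\infty}^2\leq CN\cD^{1/2},\qquad
\|\p_x\eta\|_{L^\infty}+|X'|\leq C\cD^{1/2}.
\end{equation}
Since $z-2\theta\eta=\p_x\eta+\eta^2$, we also have
\begin{equation}\label{eq:z-2theta}
\|z-2\theta\eta\|_{L^\infty}\leq C\cD^{1/2}.
\end{equation}

\subsection{Nonlinear terms}

For two functions of time, we write $I_1\equiv I_2$ if $|I_1-I_2|\leq CN\cD$ on $(0,T_1)$. Let $\cS$ be the algebra of functions of $x$ of the form $\chi=\hat\chi(\theta)$, with $\hat\chi\in C^\infty([-1,1])$. If $\chi\in\cS$, then $\chi'\in\phi\,\cS$. The entries of $\Sigma^{-1}$ belong to $\cS$. In the next two lemmas, the constants may depend on $\chi$. They will be applied only to finitely many functions $\chi$, determined by $b$ and $\gamma$.

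Let $\chi\in\cS$ and $h_1,h_2,h_3\in\{\eta,j,z\}$. By \eqref{eq:h},
\[
\Big|\int\chi\phi\,h_1h_2h_3\Big|\leq C\|\sqrt\phi\,h_1\|_{L^\infty}\|\sqrt\phi\,h_2\|\,\|h_3\|\leq CN\cD .
\]
Hence
\begin{equation}\label{eq:R1}
\int\chi\phi\,h_1h_2h_3\equiv0,\qquad \int\chi\,\p_x(h_1h_2h_3)\equiv0 .
\end{equation}
Similarly, \eqref{eq:h} and \eqref{eq:z-2theta} give
\begin{equation}\label{eq:R2}
\int\chi\,z\,h_1\,\p_xh_2\equiv\int2\theta\chi\,\eta\,h_1\,\p_xh_2 .
\end{equation}
These two rules reduce every cubic term with one derivative to two basic ones.

\begin{lem}\label{lem:reduce}
Let $\chi\in\cS$ and $h_1,h_2,h_3\in\{\eta,j,z\}$. There exist $\chi_1,\chi_2\in\cS$, independent of the solution, such that
\[
\int\chi\,h_1h_2\,\p_xh_3\equiv\int\chi_1\,\eta^2\p_xj+\int\chi_2\,j^2\p_x\eta .
\]
\end{lem}

\begin{proof}
By \eqref{eq:R2}, we may assume that $h_1,h_2\in\{\eta,j\}$. If $h_3=z$, we move the derivative onto $h_1h_2$ by \eqref{eq:R1}, and we use \eqref{eq:R2} again. So we may assume that all three factors belong to $\{\eta,j\}$. Apart from the two terms in the statement, there remain four cases, and \eqref{eq:R1} gives
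\begin{gather*}
\int\chi\,j^2\p_xj\equiv0,\qquad \int\chi\,\eta^2\p_x\eta\equiv0,\\
2\int\chi\,\eta j\,\p_xj\equiv-\int\chi\,j^2\p_x\eta,\qquad
2\int\chi\,\eta j\,\p_x\eta\equiv-\int\chi\,\eta^2\p_xj .\qedhere
\end{gather*}
\end{proof}

The two basic terms are time derivatives, up to admissible errors.

\begin{lem}\label{lem:correct}
For every $\chi\in\cS$,
\[
\frac{d}{dt}\int\chi\,\eta^3\equiv3\int\chi\,\eta^2\p_xj,\qquad
\frac{d}{dt}\int\chi\,\eta^2j\equiv-\int\chi\,j^2\p_x\eta+4b\int\chi\,\eta^2\p_xj .
\]
\end{lem}

\begin{proof}
We use \eqref{eq:eta} and \eqref{eq:U}. The terms containing $X'$ in the two derivatives are respectively
\[
X'\int\big(3\chi\phi\,\eta^2-\chi'\eta^3\big),\qquad
X'\int\big(2\chi\phi\,\eta j-\chi'\eta^2j\big).
\]
By \eqref{eq:h} and \eqref{eq:sup}, both are bounded by $C\cD^{1/2}\cdot N\cD^{1/2}$. This proves the first relation. For the second one, we are left with
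\begin{align*}
\frac{d}{dt}\int\chi\,\eta^2j\equiv{}&2\int\chi\,\eta j\,\p_xj+4b\int\chi\,\eta^2\p_xj\\
&-\frac1\gamma\int\p_x(\chi\eta^2)\,\big(\p_xj-\p_xz+2\eta z+2(\theta-b)z\big).
\end{align*}
By \eqref{eq:R1}, the first term on the right is $\equiv-\int\chi\,j^2\p_x\eta$. It remains to show that the last integral is $\equiv0$.

We have $\|\p_x(\chi\eta^2)\|\leq C\|\eta\|_{L^\infty}\cD^{1/2}$. Therefore, by \eqref{eq:sup},
\begin{align*}
\Big|\int\p_x(\chi\eta^2)\,(\p_xj-\p_xz)\Big|&\leq C\|\eta\|_{L^\infty}\cD\leq CN\cD,\\
\Big|\int\p_x(\chi\eta^2)\,\eta z\Big|&\leq C\|\eta\|_{L^\infty}^2\cD^{1/2}N\leq CN^2\cD .
\end{align*}
Finally, by \eqref{eq:R1} and \eqref{eq:R2},
\[
\int\p_x(\chi\eta^2)\,(\theta-b)z\equiv2\int\chi(\theta-b)\,z\,\eta\,\p_x\eta
\equiv4\int\chi\theta(\theta-b)\,\eta^2\p_x\eta\equiv0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
We take the scalar product of \eqref{eq:U} with $\Sigma^{-1}U=(\gamma f,g)$ and integrate. This gives
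\[
\frac{dE}{dt}=-\cB(U)-\frac{X'}2\int U\cdot(\Sigma^{-1})'\,U+2\int\eta\,\big(g\,\p_xj-z\,\p_xf\big).
\]
The term containing $X'$ is bounded by $C|X'|\int\phi|U|^2\leq CN\cD$. The functions $f$ and $g$ are linear combinations of $j$ and $z$ with coefficients in $\cS$. By \eqref{eq:R1} and Lemma~\ref{lem:reduce}, there exist $\chi_1,\chi_2\in\cS$, depending only on $b$ and $\gamma$, such that
\[
\frac{dE}{dt}\equiv-\cB(U)+\int\chi_1\,\eta^2\p_xj+\int\chi_2\,j^2\p_x\eta .
\]
We define
\[
\cE:=E+\int\chi_2\,\eta^2j-\frac13\int(\chi_1+4b\chi_2)\,\eta^3 .
\]
This function is continuous on $[0,T_1)$, and Lemma~\ref{lem:correct} gives $d\cE/dt\equiv-\cB(U)$. By Lemma~\ref{lem:coerc} and \eqref{eq:sup},
\[
\frac{d\cE}{dt}\leq-c\,\cD+CN\cD,\qquad |\cE-E|\leq CN^3 .
\]
Since $N\leq C\rho_1$, the result follows for $\rho_1$ small enough.
\end{proof}

\section{Global solutions: existence for small data and stability}\label{sec:global}

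We now fix $\rho_1$ and prove Theorem~\ref{thm:main}. By \eqref{eq:back}, it suffices to work with \eqref{eq:yj}. We redefine $\rho$ as the equivalent quantity $\|y^0-\theta\|_{H^1}+\|j^0\|$.

\subsection{Global existence and orbital stability}

By Subsection~\ref{ssec:shift}, $|X(0)|+\|\eta(0)\|_{H^1}\leq C\rho$, and hence $N(0)\leq C\rho$. We integrate the inequality of Proposition~\ref{prop:energy}, and we use Lemma~\ref{lem:eta} and \eqref{eq:Xdot}. This gives
\begin{equation}\label{eq:global}
\sup_{0\leq t<T_1}\big(\|\eta\|_{H^1}^2+\|j\|^2\big)
+\int_0^{T_1}\big(\cD+\|\p_x\eta\|_{H^1}^2+|X'|^2\big)\,dt\leq C\rho^2 .
\end{equation}
We choose $\rho_0$ so small that \eqref{eq:global} implies $\|\eta\|_{H^1}+\|j\|\leq\rho_1/2$ whenever $\rho\leq\rho_0$.

Suppose that $T_1<\infty$. By \eqref{eq:global}, $X$ has a finite limit at $T_1$, and $(y-\theta,j)$ is bounded in $H^1\times L^2$ on $[0,T_1)$. Lemma~\ref{lem:local} gives $T^*>T_1$. The implicit function theorem then extends $X$ beyond $T_1$, and \eqref{eq:apriori} persists for a short time by continuity. This contradicts the definition of $T_1$.

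Hence $T_1=T^*=\infty$. Estimate \eqref{eq:main-bound} follows from \eqref{eq:global} and \eqref{eq:back}, the shift in the original variables being $\kappa^{-1}X(\delta\kappa^2t/\ep)$.

\subsection{Long time behavior}

By \eqref{eq:global}, $X$ varies by at most $C\rho$ on any time interval of length one. For $t\geq1$, we may therefore apply the last assertion of Lemma~\ref{lem:local} on $[t-1,t]$ with the profile $\theta(\cdot-X(t))$, and with a constant $R$ independent of $t$. It follows that $\eta$, $j$ and $z$ are bounded in every $H^k$, uniformly for $t\geq1$.

By \eqref{eq:U} and \eqref{eq:Xdot}, the function $t\mapsto\|\p_xU(t)\|^2$ is then Lipschitz on $[1,\infty)$. It is also integrable, so it tends to zero. Consequently,
\[
\|U\|_{L^\infty}^2\leq CN\|\p_xU\|\longrightarrow0,\qquad
\cD\leq\|\p_xU\|^2+2\|U\|_{L^\infty}^2\longrightarrow0 .
\]
By \eqref{eq:sup}, $\|\eta\|_{W^{1,\infty}}+|X'|\to0$ as well. In view of \eqref{eq:back}, this is \eqref{eq:main-limit}, and Theorem~\ref{thm:main} is proved.\qed

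\appendix

\section{Proof of Lemma~\ref{lem:TW}}\label{app:TW}

For a travelling wave, $\bu+s\bv$ is constant and
\[
\delta\bv''+\ep s\bv'=F(\bv),\qquad F(v)=\sigma(v)-\sigma(v_-)-s^2(v-v_-),\qquad F(v_\pm)=0 .
\]
By \eqref{eq:UC}, the monic cubic $F$ has positive derivative at $v_\pm$, so its third root lies strictly between them. Set $a:=(v_+-v_-)/2$ and $v_*:=(v_++v_-)/2$, and write the third root as $v_*+a\ell$, with $|\ell|<1$. Let $\kappa:=|a|/\sqrt{2\delta}$, $b:=\ep s/(2\delta\kappa)$ and $\bv(x)=v_*+a\,y(\kappa x)$. Then
\[
y''+2by'=2(y^2-1)(y-\ell),\qquad y(\pm\infty)=\pm1 .
\]
The maximum principle gives $|y|\leq1$. The function $z:=y'+y^2-1$ satisfies $z'-2(y-b)z=2(\ell-b)(1-y^2)$. Hence
\begin{equation}\label{eq:muz}
(\mu z)'=2(\ell-b)\,\mu\,(1-y^2),\qquad \mu(x):=\exp\Big(2bx-2\int_0^xy\Big)\leq Ce^{2bx}.
\end{equation}

Both end states are saddle points. By the stable manifold theorem, $z=O(e^{-\nu_\pm|x|})$ as $x\to\pm\infty$, where
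\[
\nu_\pm=\pm b+\sqrt{b^2+4(1\mp\ell)}>\pm2b .
\]
Thus $\mu z$ tends to zero at both ends. Since $1-y^2$ is nonnegative and not identically zero, \eqref{eq:muz} forces $\ell=b$, and then $z=0$. So $|b|<1$, and $y$ is a translate of $\tanh$.

Comparing the coefficients of $v^2$ and of $v$ in $F$, we find
\[
v_*=-\frac{ab}3,\qquad \alpha+s^2=a^2\Big(1+\frac{b^2}3\Big)=a^2+\frac{\ep^2s^2}{6\delta}.
\]
This is \eqref{eq:param}. The condition $|b|<1$ reads $a^2>\ep^2s^2/(2\delta)$, which is \eqref{eq:exist}. Conversely, if \eqref{eq:exist} holds, these formulas define a travelling wave, and $\sigma'(v_\pm)-s^2=2a^2(1\mp b)>0$.\qed

\section{Two inequalities for the operator \texorpdfstring{$A$}{A}}\label{app:A}

\begin{lem}\label{lem:A}
Let $A=\p_x+2\theta$ and $\zeta\in H^1(\R)$. Then
\begin{equation}\label{eq:A1}
\|\zeta\|_{H^1}^2\leq\|A\zeta\|^2+6\int\phi\,\zeta^2 .
\end{equation}
If moreover $\int\zeta\phi=0$, then, for an absolute constant $C$,
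\begin{equation}\label{eq:A2}
\int\phi\,\zeta^2\leq C\int\phi\,(A\zeta)^2 .
\end{equation}
\end{lem}

\begin{proof}
An integration by parts gives $\|A\zeta\|^2=\int(\zeta')^2+\int(4-6\phi)\zeta^2$, which implies \eqref{eq:A1}.

For \eqref{eq:A2}, let $\zeta_0:=\zeta-\zeta(0)\phi$, so that $\zeta_0(0)=0$ and $A\zeta_0=A\zeta$. Integrating by parts on each half-line, we get
\[
\int\operatorname{sgn}(x)\,e^{-2|x|}\,\zeta_0\,A\zeta_0=\int(1+2|\theta|)\,e^{-2|x|}\,\zeta_0^2 .
\]
By the Cauchy--Schwarz inequality and $e^{-2|x|}\leq\phi\leq4e^{-2|x|}$, it follows that $\int\phi\,\zeta_0^2\leq4\int\phi\,(A\zeta)^2$. Finally, the orthogonality condition gives $\zeta(0)\int\phi^2=-\int\zeta_0\phi$, so $\zeta(0)^2\leq C\int\phi\,\zeta_0^2$.
\end{proof}

\end{document}
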